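\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\tb}{tb}

\title{An algorithm for comparing convex surfaces and Legendrian graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dynnikov and Prasolov showed that convex surfaces in the standard contact three-sphere can be represented by rectangular diagrams. We prove that it is decidable whether two closed connected convex surfaces, of any genus, are isotopic through convex surfaces, and that all convex surfaces with a given topological type and dividing set can be listed. The main step is an algorithm deciding Legendrian isotopy of connected Legendrian graphs.
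\end{abstract}

\maketitle

\section{Introduction}

All graphs and surfaces in this paper lie in the three-sphere $\mathbb S^3$. Homeomorphisms of three-manifolds preserve orientation, and topological objects handled by an algorithm are piecewise linear. We write $\xi_+$ for the standard contact structure and $\xi_-$ for its mirror image.

A closed oriented surface is \emph{convex} if it is transverse to a vector field whose flow preserves $\xi_+$. Two convex surfaces are \emph{equivalent} if they are isotopic through convex surfaces. Giroux \cite{Gi91} showed that a generic surface is convex, and such surfaces have since been the basic tool of three-dimensional contact topology.

Dynnikov and Prasolov represented convex surfaces by rectangular diagrams in \cite{DP17}, proved a Reidemeister type theorem for these diagrams in \cite{DP20}, and used them to distinguish Legendrian knots in \cite{DP21}. This led to their algorithm for comparing Legendrian links \cite{DP23}. That algorithm does not compare the surfaces themselves.

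Our main result, Theorem~\ref{surfaces}, is an algorithmic classification of closed connected convex surfaces. There is no restriction on the genus, the knotting or the dividing set. For comparison, the algorithm of Baroni \cite{Ba} for the smooth isotopy problem covers genus two. We deduce the result from Theorem~\ref{graphs}, which says that Legendrian isotopy of connected graphs is decidable. We do not estimate running times, and we do not treat surfaces with boundary.

Several ideas come from earlier work. Proposition~\ref{bypass} is a version for graphs of the bypass theorem of \cite{DP13}. Its proof uses the foliation moves of Bennequin, Birman--Menasco and Dynnikov \cite{Be,BM,Dy}, in a language close to the movie diagrams of \cite{DP20}. Proposition~\ref{indep} is an instance of the independence of $\xi_+$ and $\xi_-$ discovered in \cite{DP13}; a related commutation theorem for mirror diagrams is in \cite{DP21}. The use of generators of a symmetry group is taken from \cite{DP23}. We do not need the uniqueness part of the commutation theorem, on which the algorithm of \cite{DP23} rests. In its place we use a contact cell decomposition of bounded size as a certificate of equivalence. A further difficulty is that the symmetries of a convex surface may preserve no graph that fills it. This is dealt with in Sections~\ref{sym} and~\ref{surf}.

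Section~\ref{prel} contains the definitions and the statements of the main results. Sections~\ref{mov}--\ref{mirror} bound the size of a rectangular diagram of a Legendrian graph in topological terms. Section~\ref{sym} is purely topological. The two theorems are proved in Sections~\ref{gr} and~\ref{surf}.

\section{Preliminaries. Graphs, diagrams and convex surfaces}\label{prel}

Write the points of $\mathbb S^3\subset\mathbb C^2$ as $(re^{i\theta},\sqrt{1-r^2}\,e^{i\varphi})$, and put
$$\lambda_\pm=r^2d\theta\pm(1-r^2)\,d\varphi,\qquad \xi_\pm=\ker\lambda_\pm .$$
The plane fields $\xi_\pm$ are oriented by $d\lambda_\pm$. The reflection $\varphi\mapsto-\varphi$ interchanges them.

The circle $r=0$, oriented by $\varphi$, is the \emph{binding}. It bounds the discs $\theta=\mathrm{const}$, called \emph{pages}. We refer to $\theta$ as \emph{time}. On the binding the oriented planes $\xi_+$ and $\xi_-$ coincide. At the centre $r=1$ of a page, $\xi_+$ is the oriented tangent plane of the page, and $\xi_-$ is the same plane with the opposite orientation. The \emph{radii}, on which $\theta$ and $\varphi$ are constant, are Legendrian for both structures.

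\begin{defi}
A \emph{graph} $\Lambda$ is a finite connected graph with at least one edge, with labelled half-edges, and with a cyclic order of the half-edges at each vertex. An \emph{embedding} of $\Lambda$ includes a small oriented disc at each vertex, which contains the ends of the edges in the given order. A \emph{framing} extends these discs to an oriented ribbon around the graph.

A \emph{morphism} between two embeddings of $\Lambda$ is an isotopy class of homeomorphisms of $\mathbb S^3$ that match the labelled graphs and the oriented discs. Two framed embeddings have the same \emph{framed type} if some morphism between them preserves the framings.
\end{defi}

Since $\Lambda$ is connected, the exterior of any embedding is irreducible.

An embedding is \emph{$\xi_\pm$-Legendrian} if its edges are tangent to $\xi_\pm$ and its discs have oriented tangent plane $\xi_\pm$ at the vertices. As in \cite{DP23}, an edge may have corners of non-zero angle. A Legendrian embedding has a contact framing. A morphism is \emph{$\xi_\pm$-Legendrian} if it is induced by a $\xi_\pm$-Legendrian isotopy. A Legendrian stabilization of an edge takes place in a small ball, and so comes with a morphism.

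\begin{defi}
A \emph{rectangular diagram of $\Lambda$}, or simply a \emph{diagram}, is an embedding $R$ of the following kind. The vertices lie on the binding. The binding cuts the edges into \emph{arcs}, each made of two radii of one page, and different arcs lie in different pages. The cyclic order at a vertex is the order of times. The number of arcs is the \emph{size} $|R|$.
\end{defi}

The binding points and the arcs of $R$ are the horizontal and vertical edges of a rectangular diagram in the usual sense. We identify diagrams that differ by orientation preserving reparametrizations of $\theta$ and $\varphi$, so there are finitely many of each size. Every diagram is Legendrian for both $\xi_+$ and $\xi_-$.

\begin{defi}
An \emph{exchange move} is one of the following:
\begin{enumerate}
\item swapping two arcs that are consecutive in time and whose ends are four distinct points forming two non-interleaved pairs;
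\item swapping two consecutive binding points, provided that the times of the arcs at these two points lie in two disjoint intervals.
\end{enumerate}
A \emph{stabilization} moves one end of an arc from a binding point $v$ to a new point $v'$ next to $v$, and joins $v$ to $v'$ by a new arc, which takes the place of the old one in the cyclic order at $v$. The inverse operation is a \emph{destabilization}.
\end{defi}

Each move comes with a natural morphism. We use the following standard facts.

\begin{lemm}\label{std}
\leavevmode
\begin{enumerate}
\item[(a)] Along each arc, the two contact framings differ by one full turn, always in the same direction.
\item[(b)] Exchange moves are Legendrian for both $\xi_+$ and $\xi_-$.
\item[(c)] Every stabilization has one of two types. One of \emph{type I} is a $\xi_+$-Legendrian isotopy and a $\xi_-$-Legendrian stabilization. For \emph{type II} the roles of $\xi_+$ and $\xi_-$ are reversed. At any end of an arc, each type realizes both signs of Legendrian stabilization.
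\item[(d)] Every $\xi_+$-Legendrian embedding is Legendrian isotopic to a diagram. If a subgraph is already a diagram, it can be kept fixed.
\end{enumerate}
\end{lemm}

Part (a) follows from the formula for $\lambda_\pm$. Parts (b) and (c) are local; see \cite{DP13} for links and \cite{Pr} for graphs. For (d), move the remaining vertices to the binding, project the remaining edges to the $(\theta,\varphi)$-torus, and approximate the resulting fronts by staircases \cite{Pr,DP17}. The given subdiagram projects to finitely many points, which generic fronts avoid, so it is not disturbed.

A convex surface $F$ has a \emph{dividing set} $\Gamma$, a non-empty multicurve that splits $F$ into regions $F_+$ and $F_-$ \cite{Gi91}. The \emph{topological type} of a convex surface is the homeomorphism type of $(\mathbb S^3,F,F_+)$, with $F$ oriented. By \cite{DP17}, the surface associated with a rectangular diagram of a surface is convex, and every closed convex surface is equivalent to one of this form. We take such diagrams as input.

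\begin{theo}\label{graphs}
There is an algorithm that decides whether two rectangular diagrams of a graph are $\xi_+$-Legendrian isotopic.
\end{theo}

\begin{theo}\label{surfaces}
\leavevmode
\begin{enumerate}
\item[(i)] There is an algorithm that decides whether two closed connected convex surfaces in $(\mathbb S^3,\xi_+)$ are equivalent.
\item[(ii)] There is an algorithm that, given a closed connected oriented surface $F\subset\mathbb S^3$ split by a non-empty multicurve into $F_+$ and $F_-$, outputs a finite list containing exactly one representative of each equivalence class of convex surfaces of this topological type.
\end{enumerate}
\end{theo}

\section{Movies of bypasses}\label{mov}

\begin{defi}
Let $x$ be a $\xi_+$-Legendrian embedding, and let $\beta$ be a segment with ends $p,q$ inside an edge. A \emph{bypass along $\beta$} is an oriented embedded disc $D$ such that:
\begin{enumerate}
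\item $D\cap x=\beta$ and $\partial D=\alpha\cup\beta$, where $\alpha$ is Legendrian;
\item along $\alpha$, including the corners $p$ and $q$, the oriented tangent plane of $D$ is $\xi_+$;
\item $\tb(\partial D)=-1$.
\end{enumerate}
We write $x_\alpha$ for $(x\setminus\beta)\cup\alpha$. Pushing $\beta$ across $D$ defines a morphism $x\to x_\alpha$.
\end{defi}

A Legendrian isotopy of $x\cup\alpha$ carries a bypass to a bypass. Two bypasses with the same boundary and the same corners meet the boundary of the exterior of $x\cup\alpha$ in isotopic curves. This exterior is irreducible, so the two discs are isotopic and define the same morphism.

Suppose now that $x=R$ and $R\cup\alpha$ are diagrams, and that $\beta$ is a single arc. We put $D$ in general position with respect to the pages, as in \cite{Dy,DP13}.

A point of $D$ on the binding is a \emph{node}. It is positive if $D$ and $\xi_+$ induce the same coorientation there, and negative otherwise. All nodes on $\partial D$ are positive. Near each of them $D$ is a sector that contains no further arc of $R\cup\alpha$.

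A tangency of $D$ with a page is positive if the orientations agree, and negative otherwise. Along the arcs of $\alpha$ the disc induces the framing of $\xi_+$. By condition (3) and Lemma~\ref{std}(a), along $\beta$ it induces the framing of $\xi_-$. So we may assume that there is exactly one tangency on each boundary arc. It is a half-saddle, positive on $\alpha$ and negative on $\beta$. We may also assume that the other tangencies are of Morse type and lie in distinct pages containing no arcs. Closed leaves are removed by compressing $D$ along discs in the pages and discarding spheres.

Every regular leaf now joins a positive node to a negative one. Choose one leaf from each maximal family of parallel leaves. The chosen leaves, which we call \emph{bands}, cut $D$ into \emph{tiles}: a quadrilateral around each saddle and a triangle along each boundary arc. A tile has the sign and the time of its tangency. A band has a \emph{lifetime}, the open interval of times of its family. The tiles and the arcs of $R\setminus\beta$ are called \emph{events}.

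The tiling, the positions of the nodes and the times make up the \emph{movie} of $D$. Draw each band as a chord of the page, and each event as the convex hull of its binding points. Then the following conditions hold.
\begin{enumerate}
\item[(M1)] Around an interior node, the lifetimes of successive bands go once around the circle, in the direction given by the sign of the node. Around a boundary node they fill its sector.
\item[(M2)] The nodes of a tile are distinct. Their cyclic order on the binding agrees with their order on the boundary of the tile if the tile is positive, and is opposite to it otherwise.
\item[(M3)] At each time, the bands that are alive and the event that occurs, if any, are pairwise disjoint.
\end{enumerate}
Conversely, a tiled disc with such data and with the boundary signs described above is the movie of a bypass. One builds the disc page by page, inserting a saddle or a half-saddle in each tile.

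Let $G_+$ be the graph on the positive nodes whose edges are the arcs of $\alpha$ and the diagonals of the positive quadrilaterals. Let $G_-$ be the graph on the negative nodes whose edges are the diagonals of the negative quadrilaterals.

\begin{lemm}\label{trees}
Both $G_+$ and $G_-$ are trees. No negative quadrilateral contains both $p$ and $q$.
\end{lemm}

\begin{proof}
Realize the diagonals by pairs of separatrices. Along an edge of $G_+$, the disc is transverse to the page except at one positive tangency, and the same is true of $\xi_+$ along an arc of a diagram. Thus a cycle in $G_+$ is isotopic to a diagram of an unknot whose $\xi_+$-framing is the framing induced by $D$. This unknot has $\tb=0$, contrary to Bennequin's inequality \cite{Be}. Reversing the orientation of $D$ excludes cycles in $G_-$. The same argument for $\xi_-$, applied to the union of $\beta$ and a diagonal, proves the last claim.

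Let there be $n$ nodes, $h$ quadrilaterals and $m$ arcs in $\alpha$. The tiling has $h+m+1$ faces and $2(h+m+1)$ edges, so $n-h-m=2$. The left-hand side equals $\chi(G_+)+\chi(G_-)$. Both graphs are non-empty forests, hence both are connected.
\end{proof}

\begin{lemm}\label{model}
Suppose that the movie has only two tiles and one interior node $w$, and that $p,w,q$ are consecutive on the binding. Then contracting $\beta$ in $R$ and contracting $\alpha$ in $R_\alpha$ give the same diagram $R'$. The first contraction is a type II destabilization, and the second has type I. The morphism $R\to R'$ equals the composition $R\to R_\alpha\to R'$.
\end{lemm}

\begin{proof}
All three operations take place in a small ball that meets each of the three graphs in an unknotted segment. This gives the equality of morphisms. Since $\tb(\partial D)=-1$, the $\xi_+$-twisting of the segment is greater by one in $R_\alpha$ than in $R$. A destabilization of type I preserves this twisting, and one of type II raises it by one. This determines the types.
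\end{proof}

\begin{lemm}\label{exists}
Let $x$ be Legendrian isotopic to a stabilization of $y$ on an edge $e$. Then along any segment $\beta$ inside $e$ there is a bypass such that the given morphism $x\to y$ is the composition of $x\to x_\alpha$ and a Legendrian morphism.
\end{lemm}

\begin{proof}
Consider a type II stabilization at a binding point inside an edge of some diagram. The two old arcs at this point divide the circle of times into two intervals, and the new arc lies in one of them. Add a second arc with the same ends in the other interval, and add a node between these ends. We obtain a disc with two tiles of opposite signs. By Lemma~\ref{model} the negative tile is the one along the type II arc, and the disc is a bypass that undoes the stabilization.

By Lemma~\ref{std}(c), this gives a local model for Legendrian stabilizations of either sign. A contact isotopy that slides along $e$ moves the bypass to the prescribed segment.
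\end{proof}

\section{Moves of movies}\label{moves}

\begin{lemm}\label{together}
Let a band $vw$ be a common side of two tiles of the same sign. By exchange moves of $R\cup\alpha$, and without changing the tiling, we can arrange that no event occurs during its lifetime.
\end{lemm}

\begin{proof}
Let the lifetime run from a tile $s$ to a tile $s'$. By (M2), these tiles lie on opposite sides of the chord $vw$, say $s$ on the left and $s'$ on the right. By (M3), every event between them lies strictly on one side of the chord. Reschedule as follows: first the right events, then $s$, then $s'$, then the left events, keeping the order within each side. Conditions (M1)--(M3) are preserved. Two arcs change their order only if their ends are distinct and not interleaved.
\end{proof}

After Lemma~\ref{together} has been applied, one of the following two moves is available.

\smallskip\noindent\emph{Flip.} Suppose that both tiles are quadrilaterals. Their union is a convex hexagon, and together they replace three alternate sides of it by the other three. Cut the hexagon along another main diagonal. This gives a new movie with the same diagram and the same signs, in which $v$ has one band fewer.

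\smallskip\noindent\emph{Merge.} Suppose that the tiles are triangles along arcs $v'v$ and $vv''$ of $\alpha$. Delete $v$, and replace the two tiles by the triangle $v'v''w$, which is again positive. The two arcs at $v$ were consecutive in time, so $v$ could be brought next to $v'$ or $v''$ by exchange moves. Thus $R\cup\alpha$ changes by exchange moves and a destabilization of $\alpha$. We still have $\tb(\partial D)=-1$, so the destabilization has type I.

\begin{lemm}\label{two}
Let $w$ be an interior node with exactly two bands, $wv_1$ and $wv_2$. By exchange moves of $R\cup\alpha$, and without changing the tiling, we can make $v_1,w,v_2$ consecutive on the binding.
\end{lemm}

\begin{proof}
Let $J_i$ be the lifetime of $wv_i$. Let $A_i$ be the open interval of the binding between $v_i$ and $w$ that does not contain $v_{3-i}$. The two tiles at $w$ have no nodes in $A_1\cup A_2$. During $J_i$, the chord $wv_i$ cuts $A_i$ off from the rest of the page. Postpone all events that occur in $A_i$ during $J_i$ until just after the tile that ends $J_i$. This amounts to exchanging arcs.

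Now, during $J_i$, the nodes in $A_i$ are joined only to one another, and no event involves $A_i\cup\{v_i\}$. Change the order on the binding as follows:
$$v_1,\ A_1,\ w,\ A_2,\ v_2\quad\longmapsto\quad A_2,\ v_1,\ w,\ v_2,\ A_1 .$$
During $J_1$, this only displaces the chord $v_1w$ and the closed-off interval $A_1$, so (M3) still holds. The same applies to $J_2$. At the two remaining times both $A_1$ and $A_2$ are closed off. Conditions (M1) and (M2) are unaffected.

The pairs that are swapped consist of a point of $A_1\cup\{v_1\}$ and a point of $A_2\cup\{v_2\}$, and the pair $v_1,v_2$ is not among them. The arcs at $A_1$ have times in $J_2$ and those at $v_1$ have times in $\overline{J_2}$, and symmetrically for $A_2$ and $v_2$. So all these swaps are exchange moves.
\end{proof}

Lemma~\ref{two} makes a third move available.

\smallskip\noindent\emph{Collapse.} Delete $w$ and its two tiles, and identify $v_1$ with $v_2$. For a deleted quadrilateral $v_1wv_2z$, the bands $v_1z$ and $v_2z$ become one band. We use this move in two situations, and in both the result is again a disc.
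\begin{enumerate}
\item The nodes $v_1,v_2$ are interior. Then the diagram does not change.
\item One tile is a quadrilateral, the other is a triangle along $\alpha$, and $\{v_1,v_2\}\ne\{p,q\}$. Then the arc $v_1v_2$ is contracted. If, say, $v_1=p$, the other arc at $v_2$ has its time in $J_1$, which lies in the sector of $p$. So the cyclic order at $p$ is preserved, and the contraction is a destabilization of $\alpha$. It has type I because $\tb(\partial D)$ does not change.
\end{enumerate}

\begin{prop}\label{bypass}
Let $R$ be a diagram in which an edge $e$ has at least three arcs. Let $\eta:R\to y$ be the composition of a $\xi_+$-Legendrian morphism and a Legendrian destabilization of $e$. Then there is a sequence $s:R\to R'$ of exchange moves followed by one type II destabilization of $e$ such that $\eta s^{-1}$ is $\xi_+$-Legendrian.

The same holds with $\xi_-$ in place of $\xi_+$ and type I in place of type II.
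\end{prop}

\begin{proof}
Let $\beta$ be an arc of $e$ whose ends are not vertices of the graph. Take the bypass given by Lemma~\ref{exists}. By Lemma~\ref{std}(d), we may assume that $R\cup\alpha$ is a diagram.

All the operations above change $R\cup\alpha$ by $\xi_+$-Legendrian morphisms and change $R$ by exchange moves only. So at every stage the induced morphism $R_\alpha\to y$ is $\xi_+$-Legendrian. We show that the number of nodes can be reduced whenever there are more than two tiles.

\smallskip\noindent\emph{Case 1}: there is a positive interior node. The tree $G_+$ contains the path $\alpha$ as a proper subgraph, so it has a leaf $v$ not on $\alpha$. One tile at $v$ is a positive quadrilateral, and the others are negative quadrilaterals. Flips of the latter do not alter $G_+$, and they reduce the number of bands at $v$ to two. Both neighbours of $v$ are negative, hence interior. Apply a collapse.

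\smallskip\noindent\emph{Case 2}: $G_+=\alpha$, and two triangles along $\alpha$ share a band. Apply a merge.

\smallskip\noindent\emph{Case 3}: $G_+=\alpha$, no two triangles along $\alpha$ share a band, and there are at least two negative nodes. The tree $G_-$ has a leaf $w$ that does not belong to the triangle along $\beta$. The tiles at $w$ are one negative quadrilateral and one triangle along $\alpha$. By Lemma~\ref{trees}, the neighbours of $w$ do not form the pair $\{p,q\}$. Apply a collapse.

\smallskip
If none of these cases occurs, there is one interior node and $\alpha$ is a single arc. Lemmas~\ref{two} and~\ref{model} then finish the proof. The statement for $\xi_-$ follows by reflection.
\end{proof}

\section{Changing the mirror type}\label{mirror}

We need the theorem of Fuchs and Tabachnikov in the following form.

\begin{lemm}\label{FT}
Let $\eta:x\to y$ be a morphism of $\xi_-$-Legendrian embeddings of $\Lambda$. Let $\Lambda_0$ be either empty or a connected subgraph on which $\eta$ restricts to a Legendrian morphism. Then $\eta$ becomes Legendrian after some stabilizations of $x$ and $y$ on edges outside $\Lambda_0$. If $\Lambda_0$ is empty, such stabilizations can be found algorithmically.
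\end{lemm}

\begin{proof}
After a contact isotopy, $\eta$ is induced by a smooth isotopy that fixes $\Lambda_0$ and its vertex discs. The disc at any other vertex traces a path of oriented planes that begins and ends at contact planes. The space of oriented planes at a point is simply connected, so this path is homotopic to a path of contact planes. The latter is realized by a contact isotopy supported away from $\Lambda_0$. We may therefore assume that the smooth isotopy is fixed near all vertices.

It remains to deal with Legendrian segments with fixed ends. The proof in \cite{FT} is local and applies to them: it approximates the given isotopy by a Legendrian one after enough zigzags have been added.

For the last claim, enumerate stabilizations, finite sequences of Reidemeister moves of fronts, and piecewise linear isotopies between the resulting homeomorphism and a representative of $\eta$. By the first claim, the search terminates.
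\end{proof}

Let $R$ be a diagram, $y$ a $\xi_-$-Legendrian embedding, and $\eta:R\to y$ a morphism. For an edge $e$, let $n_e(\eta)$ be the number of full turns along $e$ between the image of the $\xi_+$-framing of $R$ and the $\xi_-$-framing of $y$. We choose the sign so that $n_e(\mathrm{id}_R)$ is the number of arcs of $e$; see Lemma~\ref{std}(a). A stabilization of $y$ on $e$ raises $n_e$ by one.

\begin{prop}\label{indep}
Let $\Lambda_0$ be as in Lemma~\ref{FT} for $\eta:R\to y$, and let $n_e(\eta)\geqslant2$ for every edge $e$ outside $\Lambda_0$. Then there is a sequence $s:R\to R'$ of exchange moves and of type I stabilizations and destabilizations outside $\Lambda_0$ such that:
\begin{enumerate}
\item $\eta s^{-1}$ is $\xi_-$-Legendrian;
\item each edge $e$ of $R'$ has $n_e(\eta)$ arcs;
\item if $k$ stabilizations of $R$ suffice in Lemma~\ref{FT}, all diagrams in the sequence have size at most $|R|+k$.
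\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma~\ref{FT}, and realize the $k$ stabilizations of $R$ by type I moves. The resulting diagram has a $\xi_-$-Legendrian morphism to a multiple stabilization of $y$. Undo these stabilizations one at a time by Proposition~\ref{bypass}.

All the moves used preserve the $\xi_+$-framing. Hence, when $j$ stabilizations remain on an edge $e$, this edge has $n_e(\eta)+j$ arcs. This is at least three whenever Proposition~\ref{bypass} is applied to $e$, and it equals $n_e(\eta)$ at the end.
\end{proof}

The next statement is an effective version, for graphs, of the finiteness theorem of Colin, Giroux and Honda \cite{CGH}.

\begin{coro}\label{finite}
Given a framed type of embeddings of $\Lambda$, one can compute a number $n$ such that every $\xi_+$-Legendrian embedding of this framed type is Legendrian isotopic to a diagram of size $n$.
\end{coro}

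\begin{proof}
Isotope the given embedding to a $\xi_-$-Legendrian one $y$, carrying the framing along. Stabilize $y$ until the numbers $n_e$ defined by this framing are at least two, and put $n=\sum_en_e$. Now apply Lemma~\ref{std}(d) and Proposition~\ref{indep} with $\Lambda_0=\varnothing$.
\end{proof}

\section{Symmetries}\label{sym}

We use the following known algorithms.
\begin{enumerate}
\item[(A1)] It is decidable whether two Haken manifolds with boundary patterns are homeomorphic \cite[Theorem~6.1.6]{Ma}. Labels and orientations can be encoded in the patterns. So one can compare framed types of graphs, and oriented links with numbered components.
\item[(A2)] For an oriented link with numbered components, one can compute generators of its symmetry group, that is, of the group of isotopy classes of homeomorphisms of $\mathbb S^3$ that preserve it \cite{DP23}.
\item[(A3)] In a Haken manifold one can find compressing discs, the JSJ tori and the Seifert fibrations of the pieces \cite{JT,Ma}. One can decide whether two essential surfaces are isotopic \cite[Section~1.3]{Ba}. One can also decide whether a curve in the boundary bounds a disc, by \cite{Wa2} and Dehn's lemma.
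\end{enumerate}
A piecewise linear homeomorphism or isotopy that is known to exist can be found by enumeration. If a group with known generators acts computably on a finite set, Schreier's lemma gives generators of the stabilizer of a point.

\begin{lemm}\label{gen1}
Given a framed embedding of a graph, one can compute generators of the group of its framing preserving self-morphisms.
\end{lemm}

\begin{proof}
Such a morphism is represented by a homeomorphism $h$ of the exterior that is the identity on the boundary. Compress the boundary as far as possible. By irreducibility, $h$ can be made the identity on the compressing discs and on the balls that they cut off. So it suffices to treat a remaining component $M$. Its boundary is incompressible, and it is connected because the complement of $M$ is connected.

If $\partial M$ is a torus, then $M$ is a knot exterior. Its mapping class group relative to the boundary is generated by two twists along the boundary torus and by the generators from (A2).

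Otherwise, glue to $M$ a hyperbolic manifold $Z$ with totally geodesic boundary $\partial M$. Since $Z$ has no essential annuli or tori, the JSJ tori of $M\cup Z$ can be taken in $M$, where they are unique up to isotopy. So we may assume that $h$ preserves their union. The piece $M_0\cup Z$ that contains $Z$ is hyperbolic, and its complement is a disjoint union of knot exteriors.

The automorphism of $\pi_1(M_0\cup Z)$ induced by $h\cup\mathrm{id}$ fixes the non-elementary subgroup $\pi_1(Z)$, which is not Fuchsian. By Mostow rigidity it is the identity. Since $\pi_1(M_0)$ injects, Waldhausen's theorem \cite{Wa} shows that $h|_{M_0}$ is isotopic to the identity relative to $\partial M$. Thus $h$ is isotopic to a map supported in the knot exteriors, and the previous case applies.
\end{proof}

\begin{prop}\label{gen2}
Given closed connected convex surfaces $F$ and $F'$ of positive genus, one can decide whether they have the same topological type. One can also compute generators of the group $\mathrm{Sym}(F)$ of isotopy classes of homeomorphisms of $(\mathbb S^3,F,F_+)$ that preserve the orientation of $F$.
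\end{prop}

\begin{proof}
Let $E$ be the exterior of the dividing set $\Gamma$, and let $S=F\cap E$. By Giroux's criterion (see \cite{Ho00}), no component of $S$ is a disc. The link $\Gamma$ is transverse and has self-linking number $-\chi(F_+)=-\chi(F_-)$. By Bennequin's inequality, $F_+$ and $F_-$ are Seifert surfaces of maximal Euler characteristic, so $S$ is incompressible. Since $F$ is connected, it follows that $E$ is irreducible. A component of $S$ meets each boundary torus at most once, so $S$ is essential.

Choose the JSJ tori $\mathcal T$ of $E$ to meet $S$ in the least possible number of circles. For each piece $X$, the surface $S_X=S\cap X$ is then essential or empty, and it has no closed components. Primes will denote the same objects for $F'$.

\smallskip\noindent\emph{Step 1}: Any homeomorphism $h:(E,S)\to(E',S')$ is isotopic, as a map of pairs, to one that takes $\mathcal T$ to $\mathcal T'$.

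The systems $h(\mathcal T)$ and $\mathcal T'$ are isotopic, and both meet $S'$ minimally. Consider the action of $\pi_1(E')$ on the tree dual to $S'$. By minimality, the circles in which a torus meets $S'$ correspond to the orbits of edges on the axis of its fundamental group. Hence the two systems cut $S'$ in isotopic multicurves. By an isotopy preserving $S'$, make these multicurves disjoint and remove the inessential circles of $h(\mathcal T)\cap\mathcal T'$.

By \cite[Proposition~5.4]{Wa}, there is a product region between an annulus or torus of one system and an annulus or torus of the other. The surface $S'$ meets it in annuli. By minimality each of them runs from one side to the other, so we can push across the region while preserving $S'$. Repeating this makes the two systems disjoint, and then equal.

\smallskip\noindent\emph{Step 2}: The pieces.

A torus in $\mathbb S^3$ has two distinguished slopes, namely those that vanish in the homology of its two sides. Call a homeomorphism of pieces \emph{admissible} if it respects both slopes on every boundary torus. Each piece can be re-embedded as a link exterior for which these slopes are the meridians and longitudes; see \cite{Bu}. By (A1) and (A2), we can therefore decide whether an admissible map $X\to X'$ exists, and compute generators of the group $A(X)$ of admissible mapping classes.

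We now do the same for the pairs $(X,S_X)$. There are two cases.

Suppose that $S_X$ is empty, or $X$ is hyperbolic or $\mathbb T^2\times[0;1]$, or $S_X$ is horizontal in a Seifert piece. Then the $A(X)$-orbit of the isotopy class of $S_X$ is finite. Indeed, $A(X)$ is finite in the second case. In the third, $S_X$ consists of parallel fibres of a fibration over the circle. It is then determined by the class of its boundary in $H_1(\partial X)$, on which $A(X)$ acts through a finite group. By (A3) we can list the orbit, compare it with $S'_{X'}$, and find generators of the stabilizer.

A homeomorphism of $(X,S_X)$ that is isotopic to the identity of $X$ is isotopic to the identity of the pair, unless $S_X$ consists of parallel fibres of a fibration over the circle \cite{Wa,Ha76}. In that case one more generator is needed, the map that moves each of these fibres to the next.

In the remaining case, $X$ has a unique Seifert fibration over a planar orbifold $O$, and $S_X$ is the preimage of a system of arcs in $O$. Homeomorphisms of such pairs are isotopic to fibre preserving ones. Two lifts of a homeomorphism of $O$ differ by an element of $H^1(O)$, which injects into $H^1(\partial O)$. So there is at most one admissible lift up to isotopy, and its existence can be checked on the boundary.

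A homeomorphism of $O$ that preserves the arcs determines finite combinatorial data: its effect on the orientation, the ends of the arcs, the boundary circles and the cone points. These data determine it up to Dehn twists along curves that miss the arcs. The twists form a group with standard finite generating sets, and they lift to admissible twists along vertical tori. Running through the combinatorial data settles this case.

\smallskip\noindent\emph{Step 3}: Gluing.

For each torus $T$ of $\mathcal T\cup\partial E$, there are only finitely many isotopy classes of homeomorphisms $(T,S\cap T)\to(T',S'\cap T')$ that respect the distinguished slopes. Take a bijection between the pieces of $E$ and $E'$, and an admissible homeomorphism of pairs for each piece. These maps glue together if and only if their classes on the tori agree. The result is unique up to twists along the tori that preserve $S$, and such twists have one or two generators for each torus. It preserves meridians, so it extends over the neighbourhood of $\Gamma$, uniquely up to isotopy. Whether it preserves $F_+$ and the orientation of $F$ can also be read on the tori.

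Thus all the conditions are conditions on a finite set, on which the groups from Step~2 act computably. We can decide whether they can be satisfied. When $F'=F$, Schreier's lemma gives generators for the group of solutions. Together with the twists, they generate $\mathrm{Sym}(F)$.
\end{proof}

\section{The case of graphs}\label{gr}

A $\xi_+$-Legendrian embedding of a graph $\Lambda'$ has a standard neighbourhood $N(\Lambda')$. Its boundary is convex and is divided by the boundary of the ribbon. This contact handlebody depends only on $\Lambda'$.

\begin{defi}
A \emph{filling} of a diagram $R$ of $\Lambda$ consists of a diagram $\Phi\supset R$ of a graph $\Lambda'\supset\Lambda$ and a system $C$ of disjoint curves on $\partial N(\Lambda')$ such that:
\begin{enumerate}
\item each curve of $C$ meets the dividing set in two points;
\item the curves bound disjoint discs that cut the exterior of $\Phi$ into balls.
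\end{enumerate}
\end{defi}

\begin{lemm}\label{fill}
Every diagram has a filling $(\Phi,C)$, and one can be found algorithmically. If $\Psi$ is a diagram of $\Lambda'$ in whose exterior all curves of $C$ bound discs, then $\Psi$ is $\xi_+$-Legendrian isotopic to $\Phi$.
\end{lemm}

\begin{proof}
A Legendrian graph lies in the $1$-skeleton of a contact cell decomposition \cite{Gi02}, and the $2$-cells provide the required discs. If new edges end inside edges of $\Lambda$, slide these ends along the ribbon to vertices of $\Lambda$. This does not change the standard neighbourhood. Then apply Lemma~\ref{std}(d). Conditions (1) and (2) are decidable by (A3), so a filling is found by enumeration.

For the second claim, start with the contactomorphism between the standard neighbourhoods of $\Phi$ and $\Psi$. In both exteriors we can choose the discs disjoint and convex, with Legendrian boundary. By tightness, each has a single dividing arc. By Giroux's flexibility theorem \cite{Gi91,Ho00}, the contactomorphism extends over neighbourhoods of the discs. What remains is a union of balls on both sides. A tight structure on a ball is determined by its boundary \cite{El}, so we obtain a coorientation preserving contactomorphism of $\mathbb S^3$. It is contact isotopic to the identity \cite{El}.
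\end{proof}

\begin{proof}[Proof of Theorem~\ref{graphs}]
Let $R$ and $Q$ be diagrams of $\Lambda$. After type I stabilizations, every edge of $Q$ has at least two arcs. The algorithm has four steps.
\begin{enumerate}
\item Decide by (A1) whether there is a morphism $\eta:R\to Q$ that preserves the $\xi_+$-framings. If there is none, answer ``no''. Otherwise find one.
\item By Lemma~\ref{gen1}, compute generators $g_1,\dots,g_r$ of the group of self-morphisms of $Q$ that preserve the $\xi_+$-framing, including their inverses. Compute $k$ such that at most $k$ stabilizations suffice in Lemma~\ref{FT} for each of $\eta,g_1,\dots,g_r$. Put $N=\max(|R|,|Q|)+k$.
\item Find a filling $(\Phi,C)$ of $Q$, with graph $\Lambda'$, in which every edge has at least two arcs.
\item List all diagrams that can be reached from $R$ by exchange moves and type I stabilizations and destabilizations without exceeding size $N$. Answer ``yes'' if one of them extends to a diagram of $\Lambda'$ of size $|\Phi|$ in whose exterior the curves of $C$ bound discs. Otherwise answer ``no''.
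\end{enumerate}
The last step is a finite check by (A3). The answer ``yes'' is correct by Lemmas~\ref{std} and~\ref{fill}.

Conversely, let $\mu:R\to Q$ be a $\xi_+$-Legendrian morphism. It preserves the $\xi_+$-framings, so $\mu=g_{i_l}\cdots g_{i_1}\eta$ for some indices $i_1,\dots,i_l$. Proposition~\ref{indep}, applied to $\eta$, gives a sequence $s_0:R\to R_0$ such that $\nu_0=\eta s_0^{-1}$ is $\xi_-$-Legendrian and $|R_0|=|Q|$.

Suppose that we have constructed a $\xi_-$-Legendrian morphism $\nu_{j-1}:R_{j-1}\to Q$ that preserves the $\xi_+$-framings. Then $k$ stabilizations suffice for $g_{i_j}\nu_{j-1}$, because they suffice for $g_{i_j}$. Proposition~\ref{indep} gives $s_j:R_{j-1}\to R_j$ such that $\nu_j=g_{i_j}\nu_{j-1}s_j^{-1}$ is $\xi_-$-Legendrian and $|R_j|=|Q|$.

However large $l$ is, no diagram in these sequences has size greater than $N$. So $R_l$ is in the list of step (4). The morphism
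$$\nu_l=\mu\,(s_l\cdots s_0)^{-1}:R_l\to Q$$
is Legendrian for both contact structures.

Carry $\Phi$ back along a $\xi_+$-Legendrian isotopy that induces $\nu_l$, and apply Lemma~\ref{std}(d). This gives a diagram $\Psi\supset R_l$ and a $\xi_+$-Legendrian morphism $\Psi\to\Phi$ that extends $\nu_l$. We have no bound on the size of $\Psi$. But the restriction of this morphism to $\Lambda$ is $\xi_-$-Legendrian, so Proposition~\ref{indep} applies with $\Lambda_0=\Lambda$. It gives a diagram $\Psi'$ of size $|\Phi|$ that is $\xi_+$-Legendrian isotopic to $\Phi$, and whose restriction to $\Lambda$ is obtained from $R_l$ by exchange moves. The curves of $C$ bound discs in its exterior. Hence the algorithm answers ``yes''.
\end{proof}

\section{Passing to surfaces}\label{surf}

Let $F$ be a closed connected oriented surface split by $\Gamma$ into $F_+$ and $F_-$. A \emph{convex embedding} is an embedding $f:F\to\mathbb S^3$ whose image is convex with regions $f(F_\pm)$. Two such embeddings are \emph{equivalent} if they are isotopic through convex embeddings.

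\begin{defi}
A \emph{net} is a graph $\Lambda\subset F$ that crosses each component of $\Gamma$ exactly once, at an interior point of an edge, and meets each of $F_\pm$ in a spine. We give it the cyclic orders induced by the orientation of $F$ at the vertices in $F_+$, and the opposite ones at the vertices in $F_-$.
\end{defi}

The complement of a net consists of open discs, called \emph{faces}, each containing one arc of $\Gamma$. An embedding of $F$ frames the net: take the surface framing and add a negative half-twist at each crossing with $\Gamma$.

\begin{lemm}\label{net}
Fix a net $\Lambda$.
\begin{enumerate}
\item[(a)] Every convex embedding $f$ is equivalent to one that makes $\Lambda$ Legendrian. The Legendrian isotopy class $L(f,\Lambda)$ of the resulting graph depends only on the equivalence class of $f$. Its contact framing is the framing just described.
\item[(b)] If $L(f,\Lambda)=L(f',\Lambda)$, then the convex surfaces $f(F)$ and $f'(F)$ are equivalent.
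\item[(c)] Given $L(f,\Lambda)$ and another net $\Lambda^*$, one can compute $L(f,\Lambda^*)$.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) Fix a function $u$ on $F$ that vanishes transversely along $\Gamma$ and is positive on the interior of $F_+$. The characteristic foliation of a convex embedding is the kernel of a $1$-form $\omega$ with
$$u\,d\omega+\omega\wedge du>0 .$$
By Giroux's flexibility theorem with parameters \cite{Gi91,Gi00}, deformations of $\omega$ within this set lift to isotopies through convex embeddings. The set is convex. So is its subset of forms that vanish at the vertices and on the tangent vectors of $\Lambda$. This subset is non-empty by the Legendrian realization principle \cite{Ho00}. Hence $\Lambda$ can be made Legendrian. Moreover, any isotopy through convex embeddings between two such realizations can be deformed to one that keeps $\Lambda$ Legendrian. The formula for the framing is the usual one \cite{Ho00}.

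(b) We may assume that $f$ and $f'$ induce the same characteristic foliation, for which $\Lambda$ is Legendrian. After a contact isotopy they agree near $\Lambda$. We now match the faces one at a time. The two images of a face are convex discs with a single dividing arc, and they agree near the boundary. They are isotopic in the complement of the graph and of the faces already matched, because this complement is irreducible. By isotopy discretization \cite{Ho02}, they are related by convex isotopies and bypass attachments. In a tight manifold the dividing set of such a disc cannot change. So all the attachments are trivial, and they are realized by convex isotopies \cite{Ho02}.

(c) Any two nets are related by isotopies preserving $\Gamma$, contractions of edges that miss $\Gamma$, and the inverse operations. This is dual to the connectivity of triangulations of $F_\pm$ under flips \cite{Ha91}. A sequence of such operations is found by enumeration. Along an edge that misses $\Gamma$ we may take the surface tangent to $\xi_+$. So each operation changes the Legendrian graph by the standard contraction or expansion of an edge. This is an explicit local modification of the front; see \cite{Pr}.
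\end{proof}

A rectangular diagram of a surface comes with a Legendrian net. Indeed, the sides of its tiles are radii, and each tile contains one dividing arc, which joins two opposite sides \cite{DP17,DP21}. Take all sides that miss the dividing set, together with one side crossing each dividing curve.

\begin{proof}[Proof of Theorem~\ref{surfaces}]
A convex sphere has a connected dividing set, and all convex spheres are equivalent \cite{Gi91,El}. So we assume that the genus is positive.

(i) Let $F$ and $F'$ be the given surfaces, let $f$ be the inclusion of $F$, and let $\Lambda$ be a Legendrian net on $F$. By Proposition~\ref{gen2}, decide whether $F$ and $F'$ have the same topological type. If they do not, they are not equivalent. Otherwise find a homeomorphism $h$ of $\mathbb S^3$ that takes $(F,F_+)$ to $(F',F'_+)$ and respects their orientations, and compute generators of $\mathrm{Sym}(F)$. The map $f'=h|_F$ is a convex embedding. By Lemma~\ref{net}(c), applied to $F'$, we can compute $L(f',\Lambda)$.

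Consider the set
$$\mathcal O=\{L(f\circ g,\Lambda):g\in\mathrm{Sym}(F)\}.$$
Every $g$ is defined on the whole of $\mathbb S^3$, so all elements of $\mathcal O$ have the same framed type. By Corollary~\ref{finite}, the set $\mathcal O$ is finite, even if $\mathrm{Sym}(F)$ acts on $F$ with infinite image.

For a generator $g'$, the class $L(f\circ g\circ g',\Lambda)$ equals $L(f\circ g,g'(\Lambda))$. By Lemma~\ref{net}(c), it is determined by $L(f\circ g,\Lambda)$ and can be computed from it. Start from $L(f,\Lambda)$ and apply the generators and their inverses repeatedly, detecting repetitions by Theorem~\ref{graphs}. This process terminates and produces all of $\mathcal O$.

We claim that $F$ and $F'$ are equivalent if and only if $L(f',\Lambda)\in\mathcal O$. This condition is decidable by Theorem~\ref{graphs}, and it is sufficient by Lemma~\ref{net}(b). Conversely, a convex isotopy from $F$ to $F'$ extends to an ambient isotopy that carries the dividing set along. Let $k$ be its final map. Then $k|_F$ is equivalent to $f$, and $g=k^{-1}h$ represents an element of $\mathrm{Sym}(F)$. Hence $f'=k\circ g|_F$ is equivalent to $f\circ g$, and $L(f',\Lambda)\in\mathcal O$ by Lemma~\ref{net}(a).

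(ii) Choose a net $\Lambda\subset F$, with its framing. Compute $n$ by Corollary~\ref{finite}, and use (A1) to list the diagrams of size $n$ that have the framed type of $\Lambda$.

For each of these diagrams, a framing preserving homeomorphism takes $F$ to a surface that contains the diagram. Along every edge, the twisting of $\xi_+$ relative to this surface is non-positive. So the surface can be made convex while the graph stays fixed \cite{Ho00}. Each face has boundary twisting $-1$, so by tightness it contains a single dividing arc. The resulting convex surface therefore has the required topological type.

By Lemma~\ref{net}(a),(b), every convex surface of this topological type is equivalent to one of the surfaces just constructed. They are specified by their Legendrian nets, which is all that the algorithm of part (i) uses. Applying that algorithm removes the repetitions from the list.
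\end{proof}

\end{document}
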